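\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Exact localization law for singular vectors in the stochastic model of spatiotemporal chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithm of the singular vector (SV) of an extended chaotic system has been observed to form a triangle. Its squared slope $a^2$ was reported to decrease with the optimization time as $\tau^{-\gamma}$, with $\gamma\simeq0.78$. We solve this problem for the standard stochastic model of tangent dynamics and for the Kardar-Parisi-Zhang equation with time-periodic noise. For a ring of length $L$ and noise intensity $\sigma$, let $N=L/(\sigma\tau^2)^{1/3}$. We prove that as $N\to\infty$, uniformly in $\sigma^2\tau\ge1$, the profile is a single triangle with $a^2=(3\sigma\ln N/4\tau)^{2/3}$. Hence $\gamma=2/3$, with a logarithmic correction of the right size to explain the measured value. The finite-time Lyapunov exponent exceeds the asymptotic one by $a^2$ to leading order and has Gumbel fluctuations. We also prove that the crossover time is of order $L^{3/2}$.
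\end{abstract}

\maketitle

\section{Introduction}

The largest Lyapunov exponent (LE) of a chaotic system describes the growth of errors over unlimited times. A forecast has a finite horizon $\tau$, and the most dangerous error is then the one that grows most within that horizon. This perturbation is the singular vector (SV), and its growth rate is the finite-time LE. Both are used in ensemble weather prediction~\cite{molteni}.

In many extended systems, infinitesimal perturbations are well modeled by a diffusion equation with multiplicative noise~\cite{pik}. Their logarithm then obeys the Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz}. Paz\'o, L\'opez and Rodr\'{\i}guez~\cite{plr} found numerically that the logarithm of the SV is triangular, and they reproduced this shape with a KPZ equation driven by time-periodic noise (PNKPZ). They proposed that the squared width of the triangle scales as $L^{2\alpha_{\rm QC}}\tau^{-\gamma}$ and the deviation of the LE as $\tau^{-\gamma}$, with
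\begin{equation}
\gamma=2(\alpha_{\rm QC}-\alpha_{\rm KPZ})/z_{\rm KPZ}\simeq0.78 .
\label{old}
\end{equation}
Here $\alpha_{\rm KPZ}=1/2$ and $z_{\rm KPZ}=3/2$, while $\alpha_{\rm QC}\simeq1.08$ is a numerical estimate of the roughness exponent for quenched columnar noise~\cite{szendro,plr}.

Several neighboring problems are understood. For time-independent white noise, McKean~\cite{mckean} and Dumaz and Labb\'e~\cite{dl} determined the extreme eigenvalue, which is of order $(\ln L)^{2/3}$, its Gumbel statistics, and the decay of the eigenfunction. Bernard \emph{et al.}~\cite{bernard} used this spectral picture to explain the facets of columnar growth. For noise that is white in time, the spatial maximum of the KPZ height at a fixed time also grows as $(\ln L)^{2/3}$~\cite{cjk,xchen}, and a Gumbel law is known for the maximum of the Airy$_1$ process~\cite{chenpu}. These results do not give the eigenvectors of a propagator with time-dependent noise. The leading eigenvalue of such a propagator was recently studied numerically in Ref.~\cite{mu}, where its distribution was left unidentified.

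In this paper we prove that the SV of the stochastic model and the asymptotic PNKPZ surface are triangular, and we compute the slope, including its amplitude. The result holds from times of order one up to any $\tau\ll L^{3/2}$. It replaces the exponents above by $\gamma=2/3$ and $\alpha=1$, with explicit logarithmic corrections. We also obtain the limit law of the finite-time LE. The proofs concern the one-dimensional stochastic equations. Their application to deterministic chaos rests, as in Refs.~\cite{pik,plr}, on the hypothesis of universality.

\section{Basic definitions}

A perturbation $w(x,t)$ on a ring of length $L$ evolves according to the It\^o equation
\begin{equation}
\partial_tw=\partial_{xx}w+\zeta w,\qquad
\langle\zeta(x,t)\zeta(x',t')\rangle=2\sigma\,\delta(x-x')\,\delta(t-t'),
\label{she}
\end{equation}
where $\zeta$ is centered and Gaussian. The KPZ height is defined as $\ln w$. The LE of the infinite system is $\lambda=-\sigma^2/12$, and that of the ring is $\lambda_L=\lambda-\sigma/L$~\cite{bd,gk}.

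The propagator $M$ from time $0$ to time $\tau$ has a continuous, strictly positive kernel. By the Perron-Jentzsch theorem, each of the problems
\begin{equation}
\text{(S)}\quad M^{\rm T}Ms_\tau=e^{2\tau\lambda_\tau}s_\tau,
\qquad\qquad
\text{(P)}\quad Ms_\tau=e^{\tau\lambda_\tau}s_\tau
\end{equation}
has a positive solution, unique up to a factor, which belongs to the leading eigenvalue. In (S), $s_\tau$ is the SV and $\lambda_\tau$ is the finite-time LE. Problem (P) describes the PNKPZ equation, in which the same noise is repeated with period $\tau$. Its solution at times $n\tau$ approaches the shape $\ln s_\tau$ and advances with velocity $\lambda_\tau$. \emph{Every statement below holds for both problems.}

The surface is $h_\tau=\ln s_\tau$, and $W_\tau^2$ is its spatial variance. Its structure factor is $S_\tau(k)=L^{-1}\langle|\int_0^Lh_\tau e^{ikx}dx|^2\rangle$, with $k=k_n=2\pi n/L$. We write $d(x,y)$ for the distance on the ring and define
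\begin{equation}
\ell=(\sigma\tau^2)^{1/3},\qquad N=\frac L\ell,\qquad
a=\left(\frac{3\sigma\ln N}{4\tau}\right)^{1/3}.
\label{scales}
\end{equation}
Thus $N$ counts the KPZ correlation lengths in the ring. It equals $1$ at $\tau_\times=\sigma^{-1/2}L^{3/2}$.

All limits are taken as $N\to\infty$ and are uniform in $\sigma^2\tau\ge1$. In particular, $N$ may grow arbitrarily slowly compared with $\tau$. The sign $\sim$ means that the ratio tends to $1$, and ``with high probability'' means with probability tending to $1$. Positive constants $c,C$ may change from line to line and do not depend on $\sigma$, $\tau$ or $L$.

\section{Singular vector surface: profile, width and exponents}

\noindent\textbf{Result 1.} \emph{Let $x_0$ be a point where $h_\tau$ is maximal. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, with high probability,}
\begin{equation}
\big|h_\tau(x)-h_\tau(x_0)+a\,d(x,x_0)\big|\le\epsilon\,a\,d(x,x_0)+C_\epsilon\,a\,\ell\ln N
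\quad\text{for all }x.
\label{profile}
\end{equation}
\emph{Moreover, for fixed odd $n$,}
\begin{equation}
\langle W_\tau^2\rangle\sim\frac{a^2L^2}{48}=\frac{L^2}{48}\left(\frac{3\sigma\ln N}{4\tau}\right)^{2/3},
\qquad
S_\tau(k_n)\sim\frac{16a^2}{Lk_n^4}.
\label{width}
\end{equation}
\emph{In the opposite regime $\tau\ge\tau_\times$, with $\sigma L\ge1$, one has $\langle W_\tau^2\rangle\le C\sigma L$.}
\medskip

Equation~(\ref{profile}) says that the SV decays at rate $a$ from a single center, at all distances much larger than $\ell\ln N$. Equation~(\ref{width}) gives $\langle W_\tau^2\rangle/\sigma L\to\infty$ for $\tau\ll\tau_\times$, whereas this ratio is bounded for $\tau\ge\tau_\times$. Hence $\tau_\times$ is the crossover time.

It also follows that no pure power law $L^{2\alpha}\tau^{-\gamma}$ describes the width. Up to the logarithm, the exponents are $\alpha=1$ and $\gamma=2/3$. On a doubly logarithmic plot, the leading term $a^2L^2/48$ has the local exponents
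\begin{equation}
\gamma_{\rm eff}=\frac23+\frac4{9\ln N},\qquad
\alpha_{\rm eff}=1+\frac1{3\ln N}.
\label{eff}
\end{equation}
These obey $\gamma_{\rm eff}=\frac43(\alpha_{\rm eff}-\frac12)$ for every $N$, which is the scaling relation in Eq.~(\ref{old}). That relation can therefore be well satisfied by exponents that are both far from their limits.

The PNKPZ simulations of Ref.~\cite{plr} used $L=1024$ and $\sigma=1/2$. For these values $\ln N$ falls from $5.3$ to $2.6$ as $\tau$ goes from $16$ to $1000$, and the leading term has a mean logarithmic slope close to $-0.78$ over this range. The measured exponent was $0.78\pm0.01$. At $\tau=16$, Eq.~(\ref{eff}) gives $\alpha_{\rm eff}=1.06$, against a measured $1.08\pm0.02$. Over the same range the leading term is about $1.4$ times the published fit $3.4\times10^4\,\tau^{-0.78}$. This comparison is only indicative, since we control neither lattice effects nor the corrections at such small $\ln N$.

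\section{Stochastic theory of the localization}
\label{theory}

Here we prove Eq.~(\ref{profile}); averages are treated in Sec.~\ref{averages}. The growth rate is set by the most favorable of the $N$ regions of the ring, and it exceeds $\lambda$ by $a^2$. A typical region can keep up with it only by tilting to the slope $\pm a$. The main task is to exclude a second summit. Our treatment of rare regions and resonances is inspired by the theory of Anderson localization~\cite{fs,wegner}.

The change of variables $x\to\sigma x$, $t\to\sigma^2t$ sets $\sigma=1$. From now on lengths are measured in units of $\ell=\tau^{2/3}$, so that the ring has length $N$. We put
\begin{equation}
b=\tau^{1/3}\ge1,\qquad R=\ln N,\qquad q=(3R/4)^{1/3},\qquad E=q^2 .
\end{equation}
In these units the slope $a$ becomes $bq$. Inequalities are asserted for large $N$. An event is \emph{negligible} if its probability is at most $C_kN^{-k}$ for every $k$.

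\subsection{Polymer representation}

Extend the noise periodically to the line. Let $Z(x,y)$ be $e^{\tau/12}$ times the kernel of the resulting propagator on the line, from $y$ to $x$. The kernel of $e^{\tau/12}M$ is then $\mathcal M(x,y)=\sum_nZ(x,y+nN)$. We write
\begin{equation}
Z(x,y)=\exp\left\{b\left[A(x,y)-(x-y)^2/4\right]\right\}.
\end{equation}
A superscript $\infty$ denotes the same objects for nonperiodic white noise on the line.

By the Feynman-Kac formula, $Z/\langle Z\rangle$ is the average of the normalized exponential of the noise integrated along the paths
\begin{equation}
\pi(t)=y+t(x-y)+\sqrt{2/b}\,B(t),\qquad 0\le t\le1,
\end{equation}
where $B$ is a standard Brownian bridge and time is in units of $\tau$. As usual, this means the mean-square limit obtained by smoothing the noise in space with a nonnegative mollifier~\cite{bc,akq}. Restricting the paths to an open interval $I$ gives the Dirichlet kernel $Z_I\le Z$. If $|I|<N$, it depends only on the noise over $I$, and we may couple the two noises so that $Z_I=Z_I^\infty$. The following three properties hold for the smoothed noise and pass to the limit.

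\emph{Symmetry.} The law of the noise is invariant under time reversal and under $x\to x+\varphi(t)$, for any deterministic continuous $\varphi$. Hence $A$ and $A^\infty$ are stationary fields on $\mathbb R^2$, and their laws are invariant under $x\leftrightarrow y$.

\emph{Crossing.} Two paths whose endpoints are in opposite orders must meet. Exchanging them after the first meeting preserves their joint weight~\cite{km}. Therefore
\begin{equation}
Z(x,y')Z(x',y)\le Z(x,y)Z(x',y')\qquad(x\le x',\ y\le y').
\label{tp}
\end{equation}
Let $Z^{[z']}$ be the contribution of the paths that reach $z'$. Then
\begin{equation}
Z^{[z']}(x,y)\,Z(z,z)\le Z(x,y)\,Z^{[z']}(z,z)\qquad(x,y\le z<z').
\label{hit}
\end{equation}
Indeed, pairs in which both paths reach $z'$ contribute equally to the two sides. If only the first path reaches $z'$, the paths meet, and exchanging them between their first and last meetings gives a pair in which only the second does. The mirror image of Eq.~(\ref{hit}) also holds, and all these inequalities apply to $Z^\infty$.

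\emph{Comparison.} Kahane's inequality~\cite{kahane} states that the mean of a concave function of a positive combination of normalized Gaussian exponentials cannot increase when all covariances are increased. Making the noise periodic adds nonnegative terms to the covariance of any two paths. Thus
\begin{equation}
\langle Z(0,0)^{1/b}\rangle\le\langle Z^\infty(0,0)^{1/b}\rangle=\langle e^{A^\infty(0,0)}\rangle .
\label{kah}
\end{equation}

We also use three known estimates on the line. Uniformly in $\tau\ge1$ and $0<\eta\le1$, for all $v$ above a constant,
\begin{align}
\ln\PP[A^\infty(0,0)>v]&=-\tfrac43v^{3/2}+O(v^{3/4}),\label{up}\\
\PP[A^\infty(0,0)<-v]&\le e^{-cv^{5/2}},\label{low}\\
\PP\Big[\max_{0\le x\le\eta}|A^\infty(x,0)-A^\infty(0,0)|>v\sqrt\eta\Big]&\le e^{-cv^{3/2}}.\label{mod}
\end{align}
They come from Theorem~2 of Ref.~\cite{gh}, Theorem~1.1 of Ref.~\cite{cg}, and Theorem~1.3 of Ref.~\cite{cgh}, respectively. To match conventions, note that Eq.~(\ref{she}) at time $\tau$ is the equation $\partial_tw=\frac12\partial_{xx}w+\xi w$, with unit white noise $\xi$, at time $2\tau$. Our unit of length adds the bounded constant $b^{-1}\ln\ell$ to $A^\infty$. By Eq.~(\ref{up}), the right side of Eq.~(\ref{kah}) is bounded.

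\subsection{From the line to the ring}

Let $J$ be a closed interval with $1\le|J|\le3R^2$, and let $J^+$ be its open $R$-neighborhood. We first show that, outside a negligible event,
\begin{equation}
Z_{J^+}\ge(1-N^{-10})Z\quad\text{on }J\times J,
\label{conf}
\end{equation}
and that the same holds for $Z^\infty$.

Expand the bridge in Schauder functions, $B=\sum_{k\ge0}\sum_{j=1}^{2^k}g_{kj}e_{kj}$. The $g_{kj}$ are independent standard Gaussians. For each $k$, the $e_{kj}$ have disjoint supports and height $2^{-k/2-1}$. Put $r_k=\sqrt b\,R\,2^{k/4}/5$. If all $|g_{kj}|<r_k$, a path from $0$ to $0$ satisfies
\[
\max|\pi|\le\frac{\sqrt2\,R}{10}\sum_{k\ge0}2^{-k/4}<R .
\]
The indicator of $\pm g_{kj}\ge r_k$ is at most $e^{-r_k^2/2}\,e^{\pm r_kg_{kj}-r_k^2/2}$. Inserting the last factor into the path average shifts every path by the same deterministic function, which leaves the law of $Z(0,0)$ unchanged. Let $Z^{\rm out}$ be the contribution to $Z(0,0)$ of the paths that leave $(-R,R)$. Since $z\mapsto z^{1/b}$ is subadditive, Eq.~(\ref{kah}) gives
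\[
\langle(Z^{\rm out})^{1/b}\rangle\le C\sum_{k\ge0}2^{k+1}e^{-r_k^2/2b}\le Ce^{-R^2/50}.
\]
By Markov's inequality, $Z^{\rm out}\le e^{-bR^2/100}$ outside a negligible event. The same argument applies on the line.

Next, Eq.~(\ref{low}) gives $Z^\infty(0,0)\ge e^{-b\sqrt R}$ outside a negligible event. Removing the paths that exit leaves $Z^\infty_{(-R,R)}(0,0)\ge\frac12e^{-b\sqrt R}$. By the coupling, this is also a lower bound for $Z(0,0)$. For either noise, the exiting paths thus carry a fraction less than $N^{-10}/2$ of the weight. Apply this at the two endpoints of $J$. Equation~(\ref{hit}) and its mirror image then give Eq.~(\ref{conf}).

Coupling the noises over $J^+$, we conclude that $|A-A^\infty|\le1$ on $J\times J$ outside a negligible event.

Now cover $J\times J$ by squares of side $R^{-2}$. By Eq.~(\ref{mod}) and symmetry, outside a negligible event $A^\infty$ stays within $1$ of its initial value along every edge. By Eq.~(\ref{tp}), $\ln Z^\infty(x,y)-\ln Z^\infty(x,y')$ is monotone in $x$, so inside a square it lies between its values on two opposite edges. It follows that throughout each square $A^\infty$ is within $3$ of its value at the lower left corner. There are $O(R^8)=N^{o(1)}$ squares, and $\frac43E^{3/2}=R$. Equation~(\ref{up}) therefore gives, for each fixed $\rho>0$,
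\begin{equation}
\PP[A(0,0)>\rho E]=N^{-\rho^{3/2}+o(1)},\qquad
\PP\Big[\max_{J\times J}A>\rho E\Big]=N^{-\rho^{3/2}+o(1)}.
\label{tail}
\end{equation}
Shifting the thresholds by $o(E)$ does not affect these estimates. In the same way, Eqs.~(\ref{up}) and (\ref{low}) and a union bound over one period show that, outside a negligible event,
\begin{equation}
-2\sqrt R\le A(x,y)\le R\qquad\text{whenever }|x-y|\le R .
\label{near}
\end{equation}

Call the noise \emph{regular} if Eq.~(\ref{near}) holds and Eq.~(\ref{conf}) holds for all admissible $J\subset[-N,2N]$ with integer endpoints. Irregular noise is negligible.

Regularity also controls long jumps. If $|x-y|\ge R$, divide the segment into $m$ equal steps of length between $R/2$ and $R$, with endpoints $z_0=x,\dots,z_m=y$. Repeated use of Eq.~(\ref{tp}) gives
\begin{equation}
Z(x,y)\le\frac{\prod_{i=1}^mZ(z_{i-1},z_i)}{\prod_{i=1}^{m-1}Z(z_i,z_i)}
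\le e^{b(4-R/8)|x-y|}\le e^{-bR|x-y|/10}.
\label{far}
\end{equation}

\subsection{Local and global growth rates}

We treat the two problems together. For (P), let $K=Z$. For (S), take two copies of the line and let
\[
K=\begin{pmatrix}0&Z^{\rm T}\\Z&0\end{pmatrix}.
\]
In that case a point carries the label of its copy, integrals include a sum over labels, and $|x-y|$ ignores labels. In both cases there is a positive, continuous, $N$-periodic function $\psi=e^{bf}$ with
\begin{equation}
K\psi=\mu\psi,\qquad\mu=e^{b\Lambda},\qquad\lambda_\tau-\lambda=\tau^{-2/3}\Lambda .
\label{eig}
\end{equation}
For (P), $\psi=s_\tau$. For (S), $\psi=(s_\tau,\mathcal Ms_\tau/\mu)$.

For $|I|<N$, let $K_I$ be built in the same way from $Z_I$, and let $\mu(I)=e^{b\Lambda(I)}$ be its spectral radius. Positivity gives $\Lambda(I)\le\Lambda$. If $R^2\le|I|\le2R^2$, then
\begin{equation}
\PP[\Lambda(I)>\rho E]=N^{-\rho^{3/2}+o(1)}.
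\label{block}
\end{equation}
The upper bound follows from $\mu(I)\le|I|\max_{I\times I}Z$ and Eq.~(\ref{tail}). For the lower bound, let $x$ be the midpoint of $I$ and $U=[x,x+R^{-2}]$. Equation~(\ref{conf}) and the estimate on small squares give, outside a negligible event,
\[
\mu(I)\ge|U|\min_{U\times U}Z_I\ge R^{-2}e^{b[A(x,x)-C]},
\]
and Eq.~(\ref{tail}) applies again.

Cut the ring into $n_0=\lfloor N/R^2\rfloor$ equal blocks $D_i$. The $\Lambda(D_i)$ are independent, so Eq.~(\ref{block}) gives $\Lambda\ge(1-\epsilon)E$ with high probability. In the other direction, let $A^*=\max_{|x-y|\le R}A(x,y)$. Equation~(\ref{tail}) yields
\begin{equation}
\PP[A^*>\rho E]\le N^{1-\rho^{3/2}+o(1)}.
\label{astar}
\end{equation}
For regular noise, $\mu\le\max_x\int K(x,y)\,dy\le2Re^{bA^*}+1$. We conclude that
\begin{equation}
\Lambda/E\to1\quad\text{in probability}.
\label{lln}
\end{equation}

\subsection{Upper bound on the slope}

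Fix $0<\epsilon\le1/4$ and $\rho\ge1$. Suppose that the noise is regular and $A^*\le\rho E$. Then $|\Lambda|\le(\rho+1)E$; the lower bound comes from Eq.~(\ref{near}) on a unit square. We claim that for all $x,y$,
\begin{equation}
|f(x)-f(y)|\le q_+|x-y|+C_\rho E,\qquad
q_+=\frac{\max(\Lambda,0)+(1+\epsilon)E}{2q}.
\label{lip}
\end{equation}

Let $U$ be a unit interval centered at a point $z$. Choose a positive integer $m$ with $|x-z|/2q\le m\le|x-z|/2q+2$. For (S), choose its parity so that $m$ steps lead from the copy of $x$ to that of $U$. In $\psi=\mu^{-m}K^m\psi$, restrict the integration variables to unit intervals around equally spaced points from $x$ to $z$. Every step has length at most $2q+1$. By Eq.~(\ref{near}), every factor $K$ is then at least $e^{-b(1+\epsilon)E}$. Hence
\[
\int_U\psi\le\psi(x)\,e^{2bqq_+m}\le\psi(x)\,e^{bq_+(|x-z|+4q)}.
\]
Also, $A^*\le\rho E$ and Eq.~(\ref{far}) imply $K(y,z)\le e^{b(C_\rho E-2q_+|y-z|)}$ for all $y,z$. Insert both bounds into $\psi(y)=\mu^{-1}\int K(y,z)\psi(z)\,dz$ and sum over unit intervals. The sum is geometric and gives $\psi(y)\le\psi(x)e^{b(q_+|x-y|+C_\rho E)}$, which is Eq.~(\ref{lip}).

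For the rest of this section we assume that the noise is regular, $A^*\le2E$, and $|\Lambda-E|\le\epsilon E$. These conditions hold with high probability, and they imply $q_+\le(1+\epsilon)q$.

\subsection{Every summit is resonant}

Call a position $x$ \emph{bad} if $A(x,y)$ or $A(y,x)$ exceeds $\epsilon E$ for some $y$ with $|y-x|\le R$. Let $p=\lceil2\epsilon^{-3/2}\rceil$. With high probability, no interval of length $R^2$ contains $p$ bad positions at mutual distances of at least $5R$.

To see this, suppose that $[j,j+1]$ contains a bad position, and let $J=[j-\lceil R\rceil,j+1+\lceil R\rceil]$. By Eq.~(\ref{conf}), the field $b^{-1}\ln Z_{J^+}(x,y)+(x-y)^2/4$ exceeds $\epsilon E-1$ somewhere on $J\times J$. This event depends only on the noise over $J^+$, and by Eq.~(\ref{tail}) its probability is at most $N^{-\epsilon^{3/2}+o(1)}$. For $p$ positions as above, the intervals $J^+$ are disjoint and the events are independent. The total probability is at most $N^{1-p\epsilon^{3/2}+o(1)}\to0$. We assume from now on that no such cluster occurs.

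Set $\theta=(1-3\epsilon)q$ and $\theta'=(1-2\epsilon)q$. From $\theta'z-z^2/4\le\theta'^2$ and Eq.~(\ref{far}),
\begin{equation}
\int K(x,y)\,e^{b\theta'|x-y|}\,dy\le
\begin{cases}
\mu&\text{if $x$ is not bad},\\
\mu\,e^{CbE}&\text{for every }x.
\end{cases}
\label{tilt}
\end{equation}
In the first case the integral is at most $2Re^{b(\epsilon E+\theta'^2)}+1$, and $\epsilon E+\theta'^2\le(1-2\epsilon)E\le\Lambda-\epsilon E$. The second case uses $A^*\le2E$.

Call $z$ a \emph{summit} if
\begin{equation}
f(y)\le f(z)+\theta|y-z|\quad\text{for all }y.
\label{summit}
\end{equation}
Every global maximum of $f$ is a summit. We show that the noise near any summit nearly reproduces the eigenvalue $\mu$.

Take the summit as the origin and normalize $\psi$ to equal $1$ there. Let $T=5/\epsilon$ and $u_i=(2T)^iR$ for $i=1,\dots,p$. The $p$ sets $u_i\le|y|\le Tu_i$ are separated by more than $5R$ and lie in an interval of length $R^2$. One of them, say $u\le|y|\le Tu$, therefore contains no bad position. Define
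\[
\chi(y)=e^{b(\theta'|y|-5qu)},\qquad\phi=\max(\psi-\chi,0).
\]
The function $\phi$ is positive at the summit. By Eq.~(\ref{summit}), it vanishes for $|y|\ge Tu$. Moreover $K\phi\ge\max(\mu\psi-K\chi,0)$, and $\chi(y)\le\chi(x)e^{b\theta'|x-y|}$.

For $u\le|x|\le Tu$, Eq.~(\ref{tilt}) gives $K\chi(x)\le\mu\chi(x)$, so that $K\phi(x)\ge\mu\phi(x)$. For $|x|<u$, it gives $K\chi(x)\le\mu e^{b(CE-4qu)}$, while Eq.~(\ref{lip}) gives $\psi(x)\ge e^{-b(2qu+CE)}$. Since $qu\ge qR$ is much larger than both $R$ and $E$, we get $K\chi(x)\le N^{-10}\mu\psi(x)$. Altogether,
\begin{equation}
K\phi\ge(1-N^{-10})\,\mu\,\phi\quad\text{everywhere}.
\label{sub}
\end{equation}

Return to the original coordinates. Put $r=\lceil Tu_p\rceil+1\le C_\epsilon R$, and define the windows $I_j=[j-r,j+r]^+$ for integers $0\le j<N$. If the summit lies in $[j,j+1]$, then $\phi$ is supported in $[j-r,j+r]$. Equations~(\ref{conf}) and (\ref{sub}) give $K_{I_j}\phi\ge(1-2N^{-10})\mu\phi$. Iterating this inequality bounds the spectral radius from below, so
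\begin{equation}
(1-2N^{-10})\,\mu\le\mu(I_j)\le\mu .
\label{res}
\end{equation}
Only positivity was used, so the argument also covers the nonsymmetric problem (P).

\subsection{Uniqueness of the center}

Let $\bar\zeta$ be the space-time average of the noise over a window $I$. Adding a constant $z$ to the noise over $I$ multiplies $Z_I$ by $e^{\tau z}$. Hence $\ln\mu(I)$ is the sum of $\tau\bar\zeta$ and a function of the other noise modes, which are independent of $\bar\zeta$. The variable $\tau\bar\zeta$ is Gaussian with variance $2b/|I|$, so its density is at most $\sqrt{|I|}$.

Windows that are disjoint on the ring are independent. If two of them satisfy Eq.~(\ref{res}), their values of $\ln\mu(I_j)$ differ by at most $3N^{-10}$. The probability that this happens for some pair is at most $C_\epsilon N^2\sqrt R\,N^{-10}\to0$. Thus, with high probability, every summit is within ring distance $C_\epsilon R$ of a global maximum $x_*$ of $f$.

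Given any $x$, let $z$ maximize $f(z)-\theta|z-x|$. By the triangle inequality, $z$ is a summit. Therefore
\[
f(x)\le f(z)-\theta|z-x|\le f(x_*)-\theta\,[d(x,x_*)-C_\epsilon R].
\]
Together with Eq.~(\ref{lip}), this gives
\begin{equation}
-(1+\epsilon)q\,d(x,x_*)-CE\le f(x)-f(x_*)\le-(1-3\epsilon)q\,d(x,x_*)+C_\epsilon qR .
\label{two}
\end{equation}
For (S), the point $x_*$ may lie on the second copy. In that case the left inequality shows that a maximum $x_0$ on the first copy has $f(x_0)\ge f(x_*)-CE$. The right inequality then gives $d(x_0,x_*)\le C_\epsilon R$, so we may replace $x_*$ by $x_0$. Multiplying by $b$, renaming $3\epsilon$ as $\epsilon$ and restoring units proves Eq.~(\ref{profile}).

Since Eq.~(\ref{two}) holds on both copies, the evolved vector $Ms_\tau$ has the same profile about the same center.

\section{Finite-time Lyapunov exponent}
\label{le}

\noindent\textbf{Result 2.} \emph{The ratio $(\lambda_\tau-\lambda)/a^2$ tends to $1$ in probability, and}
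\begin{equation}
\langle\lambda_\tau\rangle-\lambda\sim a^2=\left(\frac{3\sigma\ln N}{4\tau}\right)^{2/3}.
\label{mean}
\end{equation}
\emph{There are deterministic numbers $\bar\lambda$, depending on $\sigma,\tau,L$ and on the problem, such that $\bar\lambda-\lambda\sim a^2$ and, for every real $y$,}
\begin{equation}
\PP\left[\lambda_\tau\le\bar\lambda+\frac{2a^2}{3\ln N}\,y\right]\to\exp(-e^{-y}).
\label{gumbel}
\end{equation}
\emph{For $\tau\ge\tau_\times$, with $\sigma L\ge1$, one has $|\langle\lambda_\tau\rangle-\lambda_L|\le C\sqrt{\sigma L}/\tau$.}
\medskip

One may replace $\lambda$ by $\lambda_L$ in Eq.~(\ref{mean}), since $\sigma/L=a^2/(NE)$. Equation~(\ref{gumbel}) shows that the logarithm of the leading eigenvalue fluctuates on the scale $(\sigma^2\tau/\ln N)^{1/3}$. This is consistent with the growth exponent $1/3$ observed on a lattice in Ref.~\cite{mu}.

The first assertion is Eq.~(\ref{lln}). We prove Eq.~(\ref{gumbel}) here and the statements on averages in the next section.

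We begin by reducing $\Lambda$ to a maximum of independent variables. Rotate the blocks $D_i$ by an independent uniform shift, which does not change the joint law of $\Lambda$ and the $\Lambda(D_i)$. The window of $x_*$ has length $O(R)$, so it lies inside one block with probability $1-O(1/R)$. By Eq.~(\ref{res}), with high probability,
\begin{equation}
0\le\Lambda-\max_i\Lambda(D_i)\le3N^{-10}.
\label{iid}
\end{equation}

Equation~(\ref{block}) gives only the logarithm of the tail of $\Lambda(D_1)$, which is not enough for a limit law. Convexity supplies the missing precision. Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality~\cite{ehrhard} implies that, if $X$ is a convex function of a Gaussian vector, then
\begin{equation}
\kappa(v)=\Phi^{-1}\big(\PP[X\le v]\big)\quad\text{is concave}.
\label{ehr}
\end{equation}
This property is preserved by limits in law. It has been used for lower tails in Ref.~\cite{pv} and for polymers in Ref.~\cite{lx}.

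It holds for $X=\ln Z(x,y)$ and for $X=\Lambda(I)$. Indeed, take the conditional mean of the kernel given finitely many smooth modes of the noise. The result is a path average of exponentials of affine functions of those modes, so it is log-convex in them. By H\"older's inequality, the Hilbert-Schmidt norms of its powers are log-convex too, and hence so is its spectral radius~\cite{kingman}. As the number of modes grows, martingale convergence gives convergence of $Z(x,y)$, and of $K_I$ in Hilbert-Schmidt norm. The spectral radius is continuous at compact operators, which proves the claim.

Take $X=\Lambda(D_1)$. Equation~(\ref{block}) says that
\[
\kappa(\rho E)/\sqrt{2R}\to\rho^{3/4}\qquad\text{for every }\rho>0 .
\]
The functions on the left are concave. They are therefore continuous near $\rho=1$, and their difference quotients over intervals shrinking to $1$ tend to $3/4$. Define $\bar v$ by $\PP[X>\bar v]=1/n_0$. Then $\bar v\sim E$, $\kappa(\bar v)\sim\sqrt{2R}$, and
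\[
\kappa\Big(\bar v+\frac{2E}{3R}\,y\Big)-\kappa(\bar v)=\frac{y+o(1)}{\sqrt{2R}} .
\]
Since $1-\Phi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$ for large $z$, it follows that $n_0\,\PP[X>\bar v+2Ey/3R]\to e^{-y}$. Independence of the blocks and Eq.~(\ref{iid}) now give Eq.~(\ref{gumbel}), with $\bar\lambda=\lambda+\tau^{-2/3}\bar v$.

\section{Averages and crossover time}
\label{averages}

It remains to show that rare realizations do not dominate the averages. Let $Y=b^{-1}\max_{x,y}|\ln\mathcal M(x,y)|$. We need the rough bound
\begin{equation}
\langle Y^4\rangle\le CN^C\qquad\text{for all }\tau\ge1,\ N\ge1 .
\label{rough}
\end{equation}

First let $1\le\tau\le2$, and consider the stationary field $\hat Z=Z/\langle Z\rangle$. The standard Wiener chaos estimates~\cite{bc,akq} bound all its positive moments, and show that it is H\"older continuous in every $L^k$ norm. They are uniform in $N\ge1$, because the periodized heat kernel at times $t\le2$ is bounded by $Ct^{-1/2}$. The Paley-Zygmund and Markov inequalities give $\PP[\hat Z>1/2]\ge c$ and $\PP[\hat Z>2/c]\le c/2$. By the concavity in Eq.~(\ref{ehr}), these two bounds force a Gaussian lower tail for $\ln\hat Z$. All negative moments of $\hat Z$ are thus bounded as well.

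Using $|\ln z-\ln z'|\le|z-z'|(1/z+1/z')$ and Kolmogorov's criterion, we find that the maxima of $\hat Z$ and $|\ln\hat Z|$ over a unit square have bounded moments of every order. Sum over unit squares, bounding $\mathcal M$ from below by its nearest image and from above by the sum of all images with their Gaussian weights. Every moment of $Y$ is then at most polynomial in $N$. For general $\tau$, composing propagators over intervals of duration between $1$ and $2$ gives
\begin{equation}
\langle Y^8\rangle\le C(N\tau)^C .
\label{rough0}
\end{equation}

To remove the dependence on $\tau$, take an integer $m$ with $N^3\le m\le\tau$ and divide $[0,\tau]$ into $m$ equal parts. Each part has parameters $N'=Nm^{2/3}\le m$, $R'=\ln N'$ and $1\le b'\le b$. Suppose that $m$ is large and all parts are regular, and measure lengths in their units. By Eqs.~(\ref{near}) and (\ref{far}), each ring kernel is at least $e^{-b'R'}$ at distances up to $2$. Its maximum and its row integrals are at most $e^{3b'R'}$. Since $m\ge N'$, any two points can be joined by $m$ such short steps through unit intervals. The composed kernel therefore lies between $e^{-mb'R'}$ and $e^{3mb'R'}$.

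Changing the unit of length back contributes a factor $m^{2/3}$, so $Y\le4m\ln m\le m^2$. Irregular parts are negligible and $N'\ge m^{2/3}$. Hence, for every $k$,
\begin{equation}
\PP[Y>m^2]\le C_km^{-k}\qquad(N^3\le m\le\tau).
\label{slab}
\end{equation}
If no such $m$ exists, then $\tau<N^3+1$ and Eq.~(\ref{rough0}) already gives Eq.~(\ref{rough}). Otherwise, Eq.~(\ref{slab}) bounds the contribution of $Y\le\lfloor\tau\rfloor^2$ to $\langle Y^4\rangle$ by $CN^{24}$. By the Cauchy-Schwarz inequality and Eq.~(\ref{rough0}), the rest is at most $C_k\tau^{C-k/2}$, which is bounded for large $k$. This proves Eq.~(\ref{rough}).

We can now take averages. By Eq.~(\ref{profile}), the surface $h_\tau-h_\tau(x_0)$ differs from $-a\,d(x,x_0)$ by $o(aL)$, uniformly in $x$ and in probability. This triangle has variance $a^2L^2/48$, and for odd $n$ its Fourier integral has modulus $4a/k_n^2$.

If the noise is regular and $A^*\le\rho E$, then $|\Lambda|/E$ is bounded. By Eq.~(\ref{lip}), so is the oscillation of $h_\tau$ divided by $aL=bqN$. For any noise, the eigenvalue equation gives $|\Lambda|\le Y+R$, and it bounds the oscillation of $h_\tau$ by $2bY$. Fix $\rho$ large. Equations~(\ref{astar}) and (\ref{rough}) and the Cauchy-Schwarz inequality show that the exceptional event contributes $o(1)$ to $\langle(Y+R)^2\rangle$. Bounded convergence then proves Eqs.~(\ref{width}) and (\ref{mean}).

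Finally, let $\tau\ge\tau_\times=L^{3/2}\ge1$ and return to the original unit of length. A time interval of duration $\tau_\times$ has $N=1$ and $b=\sqrt L$. Let $Y_1$ and $Y_2$ be the values of $Y$ for the first and the last such intervals in $[0,\tau]$. Factoring these out of $M$, one at a time, gives
\[
|\ln M(x,y)-\ln M(x',y')|\le2\sqrt L\,(Y_1+Y_2).
\]
The vector $s_\tau$ is a positive combination of rows or of columns of $M$, so the same bound holds for the oscillation of $h_\tau$. Equation~(\ref{rough}) yields $\langle W_\tau^2\rangle\le CL$.

The function $F_+(\tau)=\langle\ln(L\max M)\rangle$ is subadditive, and $F_-(\tau)=\langle\ln(L\min M)\rangle$ is superadditive. They differ by at most $C\sqrt L$ and enclose $\tau\langle\lambda_\tau\rangle$. Applying this at the times $n\tau$ and letting $n\to\infty$ shows that they also enclose $\tau\lambda_L$. This completes the proofs of Results~1 and~2.

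\section{Conclusions}

In the stochastic model of spatiotemporal chaos, the SV decays exponentially from a single center at the rate $a=(3\sigma\ln N/4\tau)^{1/3}$ whenever $\sigma^{-2}\le\tau\ll\tau_\times$. The PNKPZ surface has the same slope, which justifies its use as a model of the SV at leading order. The finite-time LE exceeds the asymptotic one by $a^2$ and has Gumbel fluctuations. Beyond $\tau_\times=\sigma^{-1/2}L^{3/2}$, the width is at most of the usual KPZ order and the deviation of the LE is $O(1/\tau)$.

The exponent is thus $\gamma=2/3$. The value $0.78$ is consistent with the logarithmic correction at the sizes that were simulated. If universality holds, measurements in larger chaotic lattices should show the slow drift given by Eq.~(\ref{eff}). In higher dimensions the same mechanism suggests $\gamma=2(1-\alpha_{\rm KPZ})/z_{\rm KPZ}$ up to logarithms. We have not proved this, since our argument uses one-dimensional tail estimates and the crossing of paths.

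\end{document}
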